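\documentclass[11pt]{amsart}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Mean curvature functions of embedded hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth functions on a closed hypersurface of $\R^3$ or $\R^4$ become its mean curvature after an isotopy. Apart from the positive constants, which belong to round spheres, these are the functions that change sign and, when the hypersurface is isotopic to a mean convex one, the nonconstant nonnegative functions. In particular, every nonconstant function on a closed orientable surface which is positive somewhere is the mean curvature of an embedding in $\R^3$. The same description holds in $\R^{n+1}$ whenever the function has a zero, or the enclosed domain is built from handles of index at most $(n+1)/2$.
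\end{abstract}

\maketitle

\section{Introduction}

Gluck \cite{gluck1972} proved that every positive function on the sphere $\S^{n}$, $n\geq 2$, is the Gauss curvature of an embedding in $\R^{n+1}$. This is a counterpart to the converse of the four vertex theorem \cite{gluck1971,dahlberg2005}, which describes the curvature functions of simple closed planar curves. The same question for the mean curvature meets two classical obstructions: the function must be positive somewhere, and by Alexandrov's theorem \cite{alexandrov1962} it can be constant only on a round sphere. We show that for closed orientable surfaces there are no others. Moreover, we answer the question within every isotopy class of closed hypersurfaces in $\R^3$ and $\R^4$, and within many classes in each higher dimension.

Let $M$ be a closed connected manifold of dimension $n\geq 2$. Manifolds, maps, and functions will be smooth, i.e., $\C^\infty$, unless stated otherwise. The image of an embedding $f\in\Emb(M,\R^{n+1})$ bounds a compact domain $\Omega_f$. The \emph{mean curvature} $H_f\colon M\to\R$ is the sum of the principal curvatures of $f$, with the sign convention that it is positive when $\Omega_f$ is a round ball. For a compact manifold $V$, let $\mu(V)$ be the least integer $k$ such that $V$ has a handle decomposition with all indices at most $k$. Then $\mu(f)\coloneqq\mu(\Omega_f)$ depends only on the isotopy class of $f$. We say that $f$ \emph{admits} a function $h\colon M\to\R$ if $f$ is isotopic to an embedding $\tilde f$ with $H_{\tilde f}=h$.

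\begin{theorem}\label{TH:main}
Let $f\in\Emb(M,\R^{n+1})$, and $h\colon M\to\R$ be a nonconstant function which is positive somewhere.
\begin{enumerate}
\item[(i)] If $\min h<0$, then $f$ admits $h$.
\item[(ii)] If $\min h=0$, then $f$ admits $h$ if and only if $\mu(f)\leq n-1$.
\item[(iii)] If $\min h>0$, then $f$ admits $h$ if $\mu(f)\leq (n+1)/2$, and only if $\mu(f)\leq n-1$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the existence statement in (iii), where $h$ may be arbitrarily close to a constant. For $n\geq 4$ we leave open the case where $h>0$ and $(n+1)/2<\mu(f)\leq n-1$. For $n=2,3$ this range is empty, and we obtain a complete classification, reminiscent of the theorem of Kazdan--Warner for scalar curvature \cite{kw1975a,kw1975b}.

\begin{corollary}\label{COR:main}
Let $n=2$ or $3$, and $f\in\Emb(M,\R^{n+1})$. The functions admitted by $f$ are precisely
\begin{enumerate}
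\item[(a)] those which are positive somewhere, if $f(M)$ is isotopic to a round sphere;
\item[(b)] those which are positive somewhere and nonconstant, if $\mu(f)\leq n-1$ and $f(M)$ is not isotopic to a round sphere;
\item[(c)] those which change sign, in all other cases.
\end{enumerate}
\end{corollary}

\begin{proof}
The mean curvature of a closed hypersurface is positive at a point farthest from the origin. By Alexandrov's theorem, positive constants are admitted exactly in case (a), and in that case $\mu(f)=0$. Theorem~\ref{TH:main} accounts for all other functions, since $\lfloor (n+1)/2\rfloor=n-1$.
\end{proof}

When $n=2$, the condition $\mu(f)\leq 1$ says that $\Omega_f$ is a handlebody, which may be knotted. So every nonconstant function on a closed orientable surface which is positive somewhere is the mean curvature of an embedding in $\R^3$. By Theorem~\ref{TH:main} the same holds for $\S^n$ in $\R^{n+1}$. Case (c) occurs, for instance, when $\Omega_f$ is diffeomorphic to the exterior of a nontrivial knot in $\S^3$.

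Earlier work on this problem has centered on conformal maps of spheres. Ammann, Humbert, and Ould Ahmedou \cite{aho2007} found an integral obstruction in that setting. Anderson \cite{anderson2015} realized positive functions on $\S^2$, up to an affine term, by branched conformal immersions, and Xu \cite{xu2018} treated a $\C^1$-dense set of positive functions on $\S^2$. Our embeddings are not required to be conformal. Note also that $h$ is given on $M$, unlike in Yau's problem \cite{yau1982}, where it is given on the ambient space.

Theorem~\ref{TH:main} also bears on the stability of Alexandrov's theorem. Closed embedded hypersurfaces with almost constant mean curvature are known to arise as thin tubes about closed submanifolds, cf.\ \cite{mmp2006}, and by joining spheres with small catenoidal necks \cite{kapouleas1990,butscher2011,bm2012}. Ciraolo and Maggi \cite{cm2017} showed that, under a bound on the area and a natural choice of the constant, every such hypersurface is close to a union of tangent spheres. Without these restrictions, Theorem~\ref{TH:main} yields a much richer topology. For example, Mazur's contractible $4$-manifold \cite{mazur1961} has $\mu\leq 2$ and embeds in $\R^4$. So its boundary, a homology sphere which is not simply connected, has embeddings with mean curvature arbitrarily close to $1$.

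The proof has three steps. First we use the method of Kazdan--Warner \cite{kw1975b}, which combines rearrangement by diffeomorphisms with the inverse function theorem in $L^p$, to show that it is enough to achieve $\min h<H_f<\max h$. Together with the surgery theorem of Lawson--Michelsohn \cite{lm1984} this gives (i) and (ii). The thin handles of \cite{lm1984} give no control on the ratio $\max H_f/\min H_f$, which for (iii) must be close to $1$. So we next present $\Omega_f$ as a neighborhood of a submanifold of codimension $2$ with disks attached, in such a way that no disk runs over another. Finally, we thicken this configuration using two explicit cross sections (Lemmas~\ref{LM:end} and \ref{LM:junction}), which are built from a damped Delaunay hypersurface.

\section{Preliminaries}

We need three tools, all essentially known. From now on $m\coloneqq n+1$, and $B^2$ is the closed unit disk in $\R^2$. A \emph{domain} is a closed subset which is a submanifold of codimension $0$ with smooth boundary. Isotopies of compact domains are ambient, so an isotopy of $\Omega_f$ induces an isotopy of $f$.

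\subsection{Handles}\label{subsec:handles}
We use the standard theory of handles \cite{kosinski1993}, and round off corners without further mention. Handles may be attached in order of increasing index, with those of equal index attached simultaneously. If a domain $\Omega\subset\R^m$ is obtained from a domain $\Omega_0$ by attaching disjoint handles, then, by uniqueness of tubular neighborhoods, $\Omega$ is determined up to isotopy by $\Omega_0$ and the core disks.

A compact manifold $V$ with $\mu(V)<\dim V$ may be shrunk into any neighborhood of a spine of dimension at most $\mu(V)$. Thus we have the following general position principle:
\begin{enumerate}
\item[(GP)] If $V$ is a domain in a closed manifold $X$, and $Z\subset X$ is a closed submanifold with $\dim Z+\mu(V)<\dim X$, then $Z$ may be moved off $V$ by an isotopy of $X$.
\end{enumerate}
The relation between handles and mean convexity is due to Lawson--Michelsohn \cite{lm1984}, Sha \cite{sha1986}, and Wu \cite{wu1987}.

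\begin{lemma}\label{LM:LM}
If $H_f\geq 0$, then $\mu(f)\leq n-1$. Conversely, if $\mu(f)\leq n-1$, then $f$ is isotopic to an embedding with positive mean curvature.
\end{lemma}

\begin{proof}
Take a height function whose restriction to $\partial\Omega_f$ is Morse. By Morse theory for manifolds with boundary \cite{braess1974}, its sublevel sets in $\Omega_f$ gain one handle at each critical point where the outward normal points down, and do not change otherwise. The index of this handle is the number of negative principal curvatures at that point. These curvatures are nonzero. So if their sum is nonnegative, the index is at most $n-1$.

The converse follows by induction, starting from disjoint round balls, from \cite[Thm.~3.1]{lm1984}. That theorem states that a handle of codimension at least $2$ may be attached to a domain, along a given core disk in its exterior, so as to preserve positivity of the mean curvature.
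\end{proof}

\subsection{Rearrangement}
The next lemma is due to Kazdan--Warner \cite{kw1975a}. We recall the proof, since we need to control the isotopy class of the diffeomorphism. Fix any Riemannian metric on $M$.

\begin{lemma}\label{LM:KW}
Let $g,h\in\C^0(M)$ with $\min h\leq g\leq\max h$, and $1\leq p<\infty$. Then there are diffeomorphisms $\phi$ of $M$, isotopic to the identity, with $\lVert h\circ\phi-g\rVert_{L^p}$ arbitrarily small.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, use a fine triangulation to find disjoint smooth closed balls $B_1,\dots,B_N\subset M$, on each of which $g$ oscillates by less than $\epsilon$, and whose complement has volume less than $\epsilon$. By the intermediate value theorem, there are disjoint nonempty open sets $U_i\subset M$ such that $\lvert h(y)-g(x)\rvert<2\epsilon$ for all $x\in B_i$ and $y\in U_i$. Since $M$ is connected and $n\geq 2$, an isotopy of $M$ shrinks each $B_i$ and carries it into $U_i$. The resulting diffeomorphism satisfies $\lvert h\circ\phi-g\rvert<2\epsilon$ on the balls, and $\lvert h\circ\phi-g\rvert\leq\max h-\min h$ elsewhere.
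\end{proof}

\subsection{Thin hypersurfaces}\label{subsec:thin}
Let $E$ be a Euclidean vector bundle over a manifold $S$, which we identify with the zero section, and $\Psi$ be a local diffeomorphism from a neighborhood of $S$ in $E$ to $\R^m$. For $p\in S$ let
$$
A_p\colon E_p\to d\Psi(T_pS)^\perp
$$
be the restriction of $d\Psi$ to the fiber, followed by orthogonal projection. This is a linear isomorphism. Let $\Gamma\subset E$ be a cooriented hypersurface \emph{with cross section $\Gamma_0$}. This means that, in suitable local orthonormal trivializations of $E$, $\Gamma$ is the product of an open subset of $S$ with a fixed hypersurface $\Gamma_0$ of the fiber. We write $\delta\Gamma$ for the fiberwise dilation of $\Gamma$.

\begin{lemma}\label{LM:thin}
For $v\in\Gamma\cap E_p$, let $H_\delta(v)$ be the mean curvature of $\Psi(\delta\Gamma)$ at $\Psi(\delta v)$. As $\delta\to0$, $\delta H_\delta(v)$ converges to the mean curvature of $A_p(\Gamma\cap E_p)$ at $A_pv$, uniformly on compact subsets of $\Gamma$.
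\end{lemma}

\begin{proof}
In local coordinates on $S$, and a trivialization as above, set
$$
\Psi_\delta(\xi,v)\coloneqq\frac{\Psi(p+\delta\xi,\delta v)-\Psi(p,0)}{\delta}.
$$
The restriction of $\Psi_\delta$ to $\{v\in\Gamma_0\}$ parametrizes a hypersurface with mean curvature $\delta H_\delta(v)$ at $(0,v)$. As $\delta\to 0$, $\Psi_\delta$ converges to the linear isomorphism $d\Psi_{(p,0)}$ in $\C^2$ on compact sets, locally uniformly in $p$. This limit maps $T_pS\times\Gamma_0$ onto the orthogonal product $d\Psi(T_pS)\times A_p\Gamma_0$, whose mean curvature is that of $A_p\Gamma_0$.
\end{proof}

\section{Reduction to Almost Constant Mean Curvature}

In this section Theorem~\ref{TH:main} is reduced to a construction near a singular set of a simple kind (Proposition~\ref{PROP:skeleton}). The first step replaces the equation $H_f=h$ by an inequality.

\begin{proposition}\label{PROP:range}
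If $\min h<H_f<\max h$ on $M$, then $f$ admits $h$.
\end{proposition}

\begin{proof}
We may assume that $H\coloneqq H_f$ is not constant, for otherwise $f(M)$ is a round sphere, and may be replaced by a nearby ellipsoid. Give $M$ the induced metric, and let $\nu$ and $A$ be the outward unit normal and second fundamental form of $f$. For $c\in\R$ set
$$
L_c\coloneqq-\Delta-\lvert A\rvert^2+c\lvert\nabla H\rvert^2.
$$
We claim that $L_c$ has trivial kernel for some $c$. If not, there are nonzero $c_j\to0$ and functions $u_j$ with $L_{c_j}u_j=0$ and $\lVert u_j\rVert_{L^2}=1$. By elliptic estimates, a subsequence converges smoothly to a function $u\not\equiv0$ with $L_0u=0$. Since $L_0$ is self-adjoint,
$$
0=\int_M u\,L_{c_j}u_j=c_j\int_M\lvert\nabla H\rvert^2uu_j.
$$
Dividing by $c_j$ and passing to the limit, we find that $u$ vanishes on the nonempty open set where $\nabla H\neq0$. This contradicts unique continuation \cite{aronszajn1957}, and proves the claim.

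Fix such a $c$, and $p>n$. Then $L_c\colon W^{2,p}(M)\to L^p(M)$ is an isomorphism. Consider the transverse vector field $Y\coloneqq\nu+c\,df(\nabla H)$, and set
$$
f_u\coloneqq f+uY.
$$
Since $W^{2,p}\subset\C^{1,\alpha}$ for $\alpha=1-n/p$, $f_u$ is a $\C^1$ embedding for all $u$ in a ball $\mathcal{B}\subset W^{2,p}(M)$ centered at $0$. Its mean curvature has the form
$$
\mathcal{H}(u)=-a^{ij}(x,u,\nabla u)\nabla_{ij}u+b(x,u,\nabla u),
$$
where $a^{ij}$ and $b$ are smooth, and $(a^{ij})$ is positive definite if $\mathcal{B}$ is small. Hence $\mathcal{H}\colon\mathcal{B}\to L^p(M)$ is smooth. The normal part of $uY$ contributes $-\Delta u-\lvert A\rvert^2u$ to the derivative of $\mathcal{H}$ at $0$, and the tangential part contributes $c\lvert\nabla H\rvert^2u$. So this derivative is $L_c$.

By the inverse function theorem, $\mathcal{H}(\mathcal{B})$ contains a neighborhood of $H$ in $L^p(M)$. Thus Lemma~\ref{LM:KW} yields $u\in\mathcal{B}$ and a diffeomorphism $\phi$, isotopic to the identity, with $\mathcal{H}(u)=h\circ\phi$. This is a linear elliptic equation for $u$ with H\"older coefficients, so $u\in\C^{2,\alpha}$ \cite[Thm.~9.19]{gt2001}, and by iteration $u$ is smooth. The maps $f_{su}$, $s\in[0,1]$, are embeddings. So $\tilde f\coloneqq f_u\circ\phi^{-1}$ is isotopic to $f$, and $H_{\tilde f}=h$.
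\end{proof}

For positive functions we will use the following result.

\begin{proposition}\label{PROP:pinch}
If $\mu(f)\leq m/2$, then for every $\epsilon>0$, $f$ is isotopic to an embedding whose mean curvature satisfies $\lvert H-1\rvert\leq\epsilon$.
\end{proposition}

These two propositions imply Theorem~\ref{TH:main}. Indeed, the necessary conditions in (ii) and (iii) are given by Lemma~\ref{LM:LM}. For existence, note that $\lambda f$ is isotopic to $f$ for $\lambda>0$, and $H_{\lambda f}=H_f/\lambda$. In case (i), Proposition~\ref{PROP:range} applies to $\lambda f$ for large $\lambda$. The same is true in case (ii), once we arrange that $H_f>0$ by Lemma~\ref{LM:LM}. In case (iii), choose $\lambda$ and $\epsilon$ with
$$
\min h<\frac{1-\epsilon}{\lambda}<\frac{1+\epsilon}{\lambda}<\max h.
$$
By Proposition~\ref{PROP:pinch} we may assume that $\lvert H_f-1\rvert\leq\epsilon$, and then Proposition~\ref{PROP:range} again applies to $\lambda f$.

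Next we reduce Proposition~\ref{PROP:pinch} to domains in a special position. Let $W\subset\R^m$ be a compact submanifold of codimension $2$ with boundary, not necessarily connected, which has an orthonormal normal frame $e_1,e_2$. Extend $W$, and the frame, by a short open collar to a submanifold $W^+$. Then
$$
\Phi(w,y)\coloneqq w+y_1e_1(w)+y_2e_2(w),\qquad w\in W^+,\quad y\in\R^2,
$$
is an embedding for $\lvert y\rvert<2t_0$, if $t_0>0$ is small. Let $D$ be a finite disjoint union of closed $k$-disks, possibly empty, where $1\leq k\leq m-2$, and set $Z\coloneqq\partial D$. A \emph{skeleton} consists of $W$ and an immersion $\iota\colon D\to\R^m$ with the following properties:
\begin{enumerate}
\item[(S1)] $\iota$ embeds $\inte D$ in $\R^m\setminus W$, and maps $Z$ into $\inte W$.
\item[(S2)] On a collar $Z\times[0,t_0]$ of $Z$ in $D$ we have $\iota(z,t)=\Phi(\iota(z),t\eta(z))$, for some map $\eta\colon Z\to\S^1$.
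\item[(S3)] $\iota\rvert_Z$ is injective except for finitely many double points. At each of them, $\eta\equiv(1,0)$ near one of the two preimages, and $\eta\equiv(-1,0)$ near the other.
\end{enumerate}
For small $t$, the tube $\Phi(W\times tB^2)$ meets $\iota(D)$ only in $\iota(Z\times[0,t])$. Attach $k$-handles to this tube along the rest of $\iota(D)$. The isotopy class of the resulting domain depends only on the skeleton, and any domain in this class is called a \emph{thickening} of the skeleton.

\begin{proposition}\label{PROP:skeleton}
For every $\epsilon>0$, each skeleton has a thickening whose boundary satisfies $\lvert H-1\rvert\leq\epsilon$.
\end{proposition}

To obtain Proposition~\ref{PROP:pinch} from this result, we have to show that every compact domain $\Omega\subset\R^m$ with $\mu(\Omega)\leq m/2$ is a thickening of a skeleton. For $m=4$ this is close to Harer's description of $2$-handlebodies as achiral Lefschetz fibrations \cite{harer1979}. We use a well-known splitting lemma, whose symplectic version is due to Cieliebak \cite{cieliebak2002}.

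\begin{lemma}\label{LM:split}
Let $V$ be a compact $m$-manifold with $2\mu(V)\leq m-2$. Then $V$ is diffeomorphic to $W\times B^2$ for a compact manifold $W$ with $\mu(W)\leq\mu(V)$.
\end{lemma}

\begin{proof}
We attach the handles of $V$ one at a time, in order of increasing index. The $0$-handles are products. Suppose that a $j$-handle, $1\leq j\leq(m-2)/2$, is attached to $W_1\times B^2$, where $\mu(W_1)\leq j$, along a framed sphere
$$
\Sigma^{j-1}\subset(W_1\times\S^1)\cup(\partial W_1\times B^2).
$$
We have $\mu(W_1\times\S^1)\leq j+1$ and $(j-1)+(j+1)<m-1$. So by (GP) we may move $\Sigma$ into the interior of $\partial W_1\times B^2$. Since $\dim\partial W_1=m-3>2(j-1)$, after a perturbation the projection of $\Sigma$ to $\partial W_1$ is an embedding. Thus $\Sigma$ is a graph, and may be slid into $\partial W_1\times\{0\}$.

Expressed in the framing of $\Sigma$, the two coordinate fields of $B^2$ define a map from $\Sigma$ to the Stiefel manifold of $2$-frames in $\R^{m-j}$. That manifold is $(m-j-3)$-connected, and $j-1\leq m-j-3$. So the framing is homotopic to one whose last two vectors are these coordinate fields. The other vectors then frame $\Sigma$ in $\partial W_1$. Hence the handle is the product of $B^2$ with a $j$-handle attached to $W_1$.
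\end{proof}

Now suppose that $\mu(\Omega)\leq k\coloneqq\lfloor m/2\rfloor$, and note that $1\leq k\leq m-2$. Let $\Omega_0\subset\Omega$ be the union of the handles of index less than $k$. By Lemma~\ref{LM:split}, $\Omega_0$ is diffeomorphic to $W\times B^2$ with $\mu(W)\leq k-1$. Identify $W$ with $W\times\{0\}\subset\R^m$. By uniqueness of tubular neighborhoods, we may assume after an isotopy that $\Omega_0=\Phi(W\times t_0B^2)$. Let $Z\subset\partial\Omega_0$ be the union of the attaching spheres of the $k$-handles. We are free to move $Z$ by an isotopy of $\partial\Omega_0$, since this extends to an isotopy of $\R^m$ which preserves $\Omega_0$.

Let $J\subset\S^1$ be a closed arc of length less than $\pi$, and $W'$ be $W$ minus a thin collar, which contains the rounded corners. The closure of the complement of $\Phi(W'\times t_0J)$ in $\partial\Omega_0$ is diffeomorphic to $W\times[0,1]$, so it has $\mu\leq k-1$. Since $2(k-1)<m-1$, by (GP) we may assume that $Z$ is embedded by a map
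$$
z\mapsto\Phi\bigl(\iota(z),t_0\eta(z)\bigr),\qquad \iota(z)\in\inte W',\quad\eta(z)=(\cos\theta(z),\sin\theta(z))\in J,
$$
where $\theta$ takes values in an interval of length less than $\pi$. Since $\dim W\geq\max\{2\dim Z,1\}$, after a perturbation $\iota\colon Z\to W'$ is an immersion which is injective except for finitely many double points.

Label the preimages $z_i^\pm$ of each double point so that $0<\theta(z_i^+)-\theta(z_i^-)<\pi$. Choose $\tilde\theta\colon Z\to\R$ equal to $\pi$ near all $z_i^+$, and to $0$ near all $z_i^-$. Along the linear homotopy from $\theta$ to $\tilde\theta$, the difference of the values at $z_i^+$ and $z_i^-$ stays in $(0,\pi]$. So this homotopy is an isotopy of $Z$, at the end of which (S3) holds. Finally, straighten the core disks so that they leave $\partial\Omega_0$ radially, and extend them into $\Omega_0$ by the segments $\Phi(\iota(z),t\eta(z))$, $0\leq t\leq t_0$. These segments are disjoint for $t>0$. We obtain a skeleton of which $\Omega$ is a thickening. Thus Proposition~\ref{PROP:skeleton} implies Proposition~\ref{PROP:pinch}.

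\section{Proof of Theorem~\ref{TH:main}}

By the last section, only Proposition~\ref{PROP:skeleton} is left to prove. We need two cross sections, one for the free edge $\partial W$ and one for the junctions along $Z$. They lie in $\R^q\times\R$, $q\geq2$, with coordinates $(x,t)$. In that space the sphere of radius $q$, the cylinder $\lvert x\rvert=q-1$, and the cylinder $x_q^2+t^2=1$ all have mean curvature $1$.

The first cross section passes from the sphere to the cylinder $\lvert x\rvert=q-1$ through a chain of beads whose necks gradually widen. Apart from two cutoffs, it solves the equation of rotational translating solitons with a constant forcing term. The convergence of such solitons to a cylinder is known from the work of L\'opez \cite{lopez2018} and Bueno--Ortiz \cite{bo2020}.

\begin{lemma}\label{LM:end}
For any $\epsilon>0$ and $0<\tau<1/2$, there is a function $r\colon(-2q,\infty)\to(0,q]$ such that
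\begin{enumerate}
\item[(a)] $r(t)^2=q^2-(q+t)^2$ for $t\leq-\tau$,
\item[(b)] $q^2-(q+t)^2\leq r(t)^2\leq4q\tau$ for $-\tau\leq t\leq0$,
\item[(c)] $r(t)=q-1$ for all large $t$,
\end{enumerate}
and the closure $P_q$ of $\{(x,t):t>-2q,\ \lvert x\rvert\leq r(t)\}$ is a domain with $\lvert H-1\rvert\leq\epsilon$ on its boundary.
\end{lemma}

\begin{proof}
Set $v\coloneqq\sqrt{1+(r')^2}$. The mean curvature of the hypersurface $\lvert x\rvert=r(t)$ is
$$
H=\frac{q-1}{rv}-\frac{r''}{v^3}.
$$
Let $\chi\colon\R\to[0,1]$ vanish for $t\leq-\tau$, be positive for $t>-\tau$, and equal $1$ for $t\geq0$. The function in (a) describes a sphere of radius $q$. We continue it past $-\tau$ as a solution of
\begin{equation}\label{eq:ode}
H=1+\epsilon\chi\,\frac{r'}{v}.
\end{equation}
Then $\lvert H-1\rvert\leq\epsilon$. The classical first integral of the Delaunay hypersurfaces,
$$
F\coloneqq\frac{r^{q-1}}{v}-\frac{r^q}{q},
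$$
now satisfies
$$
F'=(H-1)r^{q-1}r'=\epsilon\chi\,\frac{r^{q-1}(r')^2}{v}\geq0.
$$
Since $F=0$ on the sphere and $r'(-\tau)\neq0$, we have $F>0$ for $t>-\tau$. For $c>0$, the set $\{F\geq c\}$ is a compact subset of the half-plane $\{(r,r'):r>0\}$, because on that set $r<q$ and $c\leq cv\leq r^{q-1}$. So the solution exists for all $t>-\tau$, satisfies $0<r<q$, and eventually stays in a compact set.

For $t\geq0$ equation \eqref{eq:ode} is autonomous. The $\omega$-limit set of our solution is therefore invariant, and $F$ is constant on it. So $r'\equiv0$ along every orbit in that set, and \eqref{eq:ode} then gives $r\equiv q-1$. Hence $(r,r')\to(q-1,0)$ as $t\to\infty$, and $r''\to0$ by \eqref{eq:ode}. Cutting off $r-(q-1)$ on an interval of unit length far to the right, we obtain (c) while keeping $\lvert H-1\rvert\leq\epsilon$ and $0<r\leq q$.

Finally, $F>0$ means that $rv<q$, or $(rr')^2<q^2-r^2$. So $\sqrt{q^2-r^2}$ is $1$-Lipschitz on $[-\tau,0]$. Its value at $-\tau$ is $q-\tau$. Thus
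$$
q-2\tau\leq\sqrt{q^2-r(t)^2}\leq q+t
$$
on that interval, which yields (b).
\end{proof}

The second cross section attaches this chain to the side of the solid cylinder
$$
C\coloneqq\{(x,t):x_q^2+t^2\leq1\}.
$$
The point is that $\partial C$ can be made exactly spherical near $(0,1)$ with little change in its mean curvature. We let $O(q-1)$ act on $x'\coloneqq(x_1,\dots,x_{q-1})$.

\begin{lemma}\label{LM:junction}
For any $\epsilon>0$, there is an $O(q-1)$-invariant domain $Q\subset\R^q\times\R$, with $\lvert H-1\rvert\leq\epsilon$ on $\partial Q$, which coincides with $C$ outside $\{\lvert x\rvert\leq q,\ t\geq1/2\}$, and with $\{\lvert x\rvert\leq q-1\}$ for large $t$. Up to an equivariant isotopy, $Q$ is the union of $C$ and a thin tube about the positive $t$-axis.
\end{lemma}

\begin{proof}
Let $B$ be the ball of radius $q$ centered at $(0,1-q)$. Near $(0,1)$, $\partial C$ and $\partial B$ are the graphs of
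$$
u_0(x)\coloneqq\sqrt{1-x_q^2},\qquad u_1(x)\coloneqq1-q+\sqrt{q^2-\lvert x\rvert^2}.
$$
These functions agree to first order at $0$, and $\Delta u_0(0)=\Delta u_1(0)=-1$. Let $\beta\colon\R\to[0,1]$ vanish on $(-\infty,0]$ and equal $1$ on $[1,\infty)$. For small $\sigma>0$ set
$$
\chi(x)\coloneqq\beta\Bigl(\sigma\log\frac{\sigma}{\lvert x\rvert}\Bigr),\qquad u\coloneqq u_0+\chi\,(u_1-u_0),
$$
with $\chi(0)\coloneqq1$. Then $\chi=0$ for $\lvert x\rvert\geq\sigma$, $\chi=1$ for $\lvert x\rvert\leq a\coloneqq\sigma e^{-1/\sigma}$, and
$$
\lvert x\rvert\lvert\nabla\chi\rvert+\lvert x\rvert^2\lvert\nabla^2\chi\rvert=O(\sigma).
$$
Since $u_1-u_0=O(\lvert x\rvert^2)$ and $\nabla(u_1-u_0)=O(\lvert x\rvert)$, it follows that on $\{\lvert x\rvert\leq\sigma\}$
$$
\nabla u=O(\sigma),\qquad\nabla^2u=O(1),\qquad\Delta u=-1+O(\sigma).
$$
So the graph of $u$ has mean curvature
$$
-\frac{\Delta u}{(1+\lvert\nabla u\rvert^2)^{1/2}}+\frac{\nabla^2u(\nabla u,\nabla u)}{(1+\lvert\nabla u\rvert^2)^{3/2}}=1+O(\sigma).
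$$
Fix $\sigma<1/2$ so small that this error is at most $\epsilon$. Let $C'$ be the domain obtained from $C$ by replacing the graph of $u_0$ over $\{\lvert x\rvert\leq\sigma\}$ with that of $u$. There $1/2<u\leq1$, because $u$ is a convex combination of $u_0$ and $u_1$. Thus $C'\subset\{t\leq1\}$, and $C'$ coincides with $B$ in $\{\lvert x\rvert<a,\ t>1/2\}$.

Apply Lemma~\ref{LM:end} with $4q\tau<a^2$, and set
$$
P\coloneqq P_q+(0,1),\qquad P^+\coloneqq P\cap\{t\geq1-\tau\},\qquad Q\coloneqq C'\cup P^+.
$$
By (a) and (b), $P=B\cup P^+$, and the closed set $P^+$ lies in the open set
$$
U\coloneqq\{\lvert x\rvert<a,\ t>1/2\}\cup\{t>1\}.
$$
Hence $Q$ coincides with $P$ in $U$, and with $C'$ in the complement of $P^+$. These two open sets cover $\R^q\times\R$. So $\partial Q$ is smooth and embedded, and satisfies $\lvert H-1\rvert\leq\epsilon$.

For the last assertion, note that this construction yields an invariant domain for every $r$ with values in $(0,q]$ which satisfies (a) and (b) and is eventually constant. These functions form a convex set, which contains the profile of a thin tube joined to $B$ with a rounded corner. Furthermore, $C'$ is deformed to $C$ by linear interpolation between $u$ and $u_0$.
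\end{proof}

We now place these cross sections along the skeleton.

\begin{proof}[Proof of Proposition~\textup{\ref{PROP:skeleton}}]
For all small $\delta>0$ we construct a thickening $\Omega_\delta$ such that
\begin{equation}\label{eq:goal}
\lvert\delta H-1\rvert\leq\epsilon+o(1)\qquad\text{as }\delta\to0,
\end{equation}
uniformly on $\partial\Omega_\delta$. Then $\Omega_\delta/\delta$ is a thickening with $\lvert H-1\rvert\leq2\epsilon$ for small $\delta$, which suffices. Set $q\coloneqq m-k\geq2$. Let $P_2\subset\R^2\times\R$ be given by Lemma~\ref{LM:end}, with $\tau=1/4$, and $Q\subset\R^q\times\R$ be given by Lemma~\ref{LM:junction}. Fix $\ell>2$ such that both domains are cylindrical for $t\geq\ell-1$.

(\emph{Part I}) First we thicken $W$. Let $s\colon W^+\to\R$ be positive on $\inte W$, and equal to the signed intrinsic distance from $\partial W$ near $\partial W$ and outside $W$. Set
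$$
T_\delta\coloneqq\bigl\{\Phi(w,y):(y,s(w))\in\delta P_2\bigr\}.
$$
Where $s\geq(\ell-1)\delta$, this is the tube $\lvert y\rvert\leq\delta$. For small $\delta$, the rest of $T_\delta$ lies over a neighborhood of $\partial W$ on which $s$ is a coordinate, and there it is the product of $\partial W$ with the capped end of $\delta P_2$. So $T_\delta$ is a compact domain. It is isotopic to $\Phi(W\times\delta B^2)$ by an isotopy supported near $\partial W$, and therefore away from $\iota(D)$.

We check \eqref{eq:goal} on $\partial T_\delta$ by Lemma~\ref{LM:thin}. Where $s\geq\ell\delta$, take $S=W^+$, the map $\Phi$, and the unit circle as cross section. Where $s\leq\ell\delta$, take $S=\partial W$, the cross section $\partial P_2$, and the map
$$
(b,y,s)\mapsto\Phi\bigl(\exp_b(s\,\xi(b)),y\bigr).
$$
Here $\exp$ is the exponential map of $W^+$, and $\xi$ is the inward unit conormal of $\partial W$. In both cases the maps $A_p$ are isometries, and only a fixed compact part of $\Gamma$ is involved. So \eqref{eq:goal} holds on $\partial T_\delta$.

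(\emph{Part II}) Next we choose coordinates about the disks, independent of $\delta$, in which $T_\delta$ is exactly cylindrical. Let $N\to Z$ be the normal bundle of the immersion $\iota\colon Z\to W$. It has rank $q-1$. For $x=(x',x_q)\in N_z\oplus\R$ and $t\in\R$, both small, set
$$
\Psi_1(z,x,t)\coloneqq\Phi\bigl(\exp_{\iota(z)}x',\ t\,\eta(z)+x_q\,\eta^\perp(z)\bigr),
$$
where $\eta^\perp$ is the rotation of $\eta$ by $\pi/2$. At $(z,0,0)$, $d\Psi_1$ maps $N_z\oplus\R\oplus\R$ isometrically onto the normal space of $\iota\rvert_Z$ in $\R^m$. By (S2), $\Psi_1(z,0,t)=\iota(z,t)$ for $0\leq t\leq t_0$.

Let $E\to D$ be the normal bundle of $\iota$, and $\Psi_0(p,x)\coloneqq\iota(p)+x$ for $x\in E_p$. Along $Z$, $d\Psi_1$ identifies $N\oplus\R$ isometrically with $E\rvert_Z$. Extend this to an isometric identification of $E$, over the collar $Z\times[0,t_0]$, with the pullback of $N\oplus\R$. Over the collar, $\Psi_0$ and $\Psi_1$ then agree on the zero section, and their derivatives along the fibers agree at $t=0$. For $0<t_1<t_0/2$ set
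$$
\Psi\coloneqq\zeta\,\Psi_1+(1-\zeta)\Psi_0,
$$
where $\zeta\colon D\to[0,1]$ equals $1$ on $Z\times[0,t_1]$ and vanishes outside $Z\times[0,2t_1]$. Then $\Psi=\iota$ on the zero section, and the derivative of $\Psi$ along $E_p$ differs from the inclusion by $O(t_1)$. So, for small $t_1$, $\Psi$ is a local diffeomorphism near the zero section, with $A_p=\mathrm{id}+O(t_1)$. It extends across $Z$ by the formula for $\Psi_1$. Fix $t_1$ so small that
\begin{equation}\label{eq:ellipsoid}
\text{the ellipsoids }A_p\bigl(\{\lvert x\rvert=q-1\}\bigr)\text{ satisfy }\lvert H-1\rvert\leq\epsilon\text{ for all }p\in D.
\end{equation}

We claim that, for small $\rho>0$, $\Psi$ is injective on
$$
E^\rho\coloneqq\{(p,x)\in E:p\in\inte D,\ \lvert x\rvert<\rho\}.
$$
Otherwise, letting $\rho\to0$, we find pairs of distinct points with equal images which converge to points $p,p'\in D$ with $\iota(p)=\iota(p')$. Since $\Psi$ is a local diffeomorphism, $p\neq p'$. So by (S1), $p$ and $p'$ are the preimages of a double point of $\iota\rvert_Z$. By (S3), the $y_1$-coordinate of $\Phi^{-1}\circ\Psi$ is $t$ near one of them and $-t$ near the other. This is a contradiction, since $t>0$ over $\inte D$.

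Fix $\rho<t_0$ so small that, in addition, the points $\exp_{\iota(z)}x'$ with $\lvert x'\rvert\leq\rho$ lie in $\inte W$, and the image of the part of $E^\rho$ over $D\setminus(Z\times[0,t_1))$ has positive distance from $W$. Then for small $\delta$,
\begin{equation}\label{eq:cylinder}
E^\rho\cap\Psi^{-1}(T_\delta)=\bigl\{(z,x,t)\in E^\rho:t<t_1,\ (x,t)\in\delta C\bigr\}.
\end{equation}

(\emph{Part III}) Finally we attach the handles. Assume that $q\delta<\rho$ and $\ell\delta<t_1$. Let $Q_\delta\subset E^\rho$ be the set given by $(x,t)\in\delta Q$ over $Z\times(0,t_1)$, and by $\lvert x\rvert\leq(q-1)\delta$ over the rest of $\inte D$. The first condition is independent of the choice of an orthonormal basis for $N_z$, because $Q$ is $O(q-1)$-invariant, and the two conditions agree for $t\geq(\ell-1)\delta$. Define
$$
\Omega_\delta\coloneqq\bigl(T_\delta\setminus\Psi(E^\rho)\bigr)\cup\Psi(Q_\delta).
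$$
By \eqref{eq:cylinder} and Lemma~\ref{LM:junction}, $\Omega_\delta$ differs from $T_\delta$ only within
$$
K_\delta\coloneqq\Psi\bigl(\{(p,x):p\in D\setminus(Z\times[0,\delta/2)),\ \lvert x\rvert\leq q\delta\}\bigr),
$$
which is a compact subset of the open set $\Psi(E^\rho)$. Since $\Psi$ embeds $E^\rho$, it follows that $\Omega_\delta$ is a compact domain with smooth embedded boundary. By the last assertion of Lemma~\ref{LM:junction}, applied in each fiber over $Z$, $\Omega_\delta$ is obtained up to isotopy by attaching handles to $T_\delta$ along $\iota(D)$. So $\Omega_\delta$ is a thickening of the skeleton.

Outside $K_\delta$, \eqref{eq:goal} holds by Part I. On the part of $K_\delta$ over $Z\times[0,\ell\delta]$ we have $\Psi=\Psi_1$. There we apply Lemma~\ref{LM:thin} with $S=Z$, the bundle $N\oplus\R\oplus\R$, the map $\Psi_1$, and the cross section $\partial Q$. The maps $A_p$ are isometries, and only the compact set $\partial Q\cap\{\lvert x\rvert\leq q,\ 1/2\leq t\leq\ell\}$ is involved, so \eqref{eq:goal} follows from Lemma~\ref{LM:junction}. On the rest of $K_\delta$ we apply Lemma~\ref{LM:thin} with $S=D$, the bundle $E$, the map $\Psi$, and the cross section $\{\lvert x\rvert=q-1\}$. Then \eqref{eq:goal} follows from \eqref{eq:ellipsoid}. Thus \eqref{eq:goal} holds on all of $\partial\Omega_\delta$, and the proof is complete.
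\end{proof}

\end{document}
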